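\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Q}{\mathbb Q}

\title{A PBW theorem for morphisms of (sheaves of) \\ Lie algebroids, without flatness or filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Abstract.} Building on Calaque's PBW theorem for inclusions of Lie algebroids, we decide when the module induced from $E$ along a morphism $A\to L$ is isomorphic to $S(L/A)\otimes E$. In characteristic zero the criterion needs no hypothesis on $A$, $L$ or $E$, and an abstract isomorphism of $A$-modules already forces a filtered one. In every positive characteristic both the criterion and this last statement fail. We also show that the sheaf of differential operators on a complex projective manifold is a direct sum of coherent sheaves only if the PBW isomorphism holds.
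\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{General context}

Given Lie algebras $\mathfrak h\subset\mathfrak g$, Calaque, C\u ald\u araru and Tu asked in \cite{CCT} when the $\mathfrak h$-modules $U(\mathfrak g)/U(\mathfrak g)\mathfrak h$ and $S(\mathfrak g/\mathfrak h)$ are isomorphic. They settled the filtered form of the question in characteristic zero: the filtration splits exactly when one extension class vanishes. Grinberg \cite{G} studied the same problem over commutative rings.

In \cite{Ca} Calaque treated inclusions $A\subset L$ of sheaves of Lie algebroids. He attached to them a Lie algebroid $A^{(1)}$, the first infinitesimal neighbourhood. Under local freeness assumptions, he showed that $U(L)/U(L)A$ is isomorphic to $S(L/A)$ as a filtered $A$-module if and only if $L/A$ lifts to an $A^{(1)}$-module. This is also equivalent to the vanishing of the Atiyah class $\alpha_{L/A}$ of Chen, Sti\'enon and Xu \cite{CSX}. His most general statement \cite[Theorem 5.4]{Ca} replaces local freeness by the assumption that $L$ itself satisfies the PBW theorem.

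For Lie algebroids on smooth manifolds, Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} and Laurent-Gengoux and Voglaire \cite[Corollary 7.3]{LV} later showed that the isomorphism can be chosen to respect coproducts.

All these results characterize the existence of a \emph{filtered} isomorphism, and those on Lie algebroids take an absolute PBW theorem as an input. Here we remove both restrictions.

\subsection{Description of the main results}

In this introduction ${\bf k}$ is a commutative $\Q$-algebra and $R$ is a sheaf of commutative ${\bf k}$-algebras on a topological space. We fix a morphism $i:A\to L$ of sheaves of Lie algebroids over $R$, and denote its cokernel by $N$. We do not assume that $i$ is injective, nor that any module is flat or finitely generated.

\begin{thm}\label{thm-main}
For any $A$-module $E$ the following are equivalent:

(1) $E$ and $N\otimes_RE$ lift to $A^{(1)}$-modules.

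(2) $E$ and $N\otimes_RE$ are direct summands, as $A$-modules, of $L$-modules.

(3) $S_R(N)\otimes_RE$ lifts to an $L$-module.

(4) $U(L)\otimes_{U(A)}E$ and $S_R(N)\otimes_RE$ are isomorphic as $A$-modules.

(5) $U(L)\otimes_{U(A)}E$ and $S_R(N)\otimes_RE$ are isomorphic as filtered $A$-modules.

\noindent When they hold, the canonical map $S_R(N)\otimes_RE\to\gr\big(U(L)\otimes_{U(A)}E\big)$ is bijective and is induced by an isomorphism as in (5). For $E=R$ that isomorphism can be chosen to respect coproducts. If $E$ is locally free of finite positive rank, (1) holds if and only if $N$ and $E$ lift to $A^{(1)}$-modules.
\end{thm}

For $E=R$ this contains \cite[Theorem 1.1]{Ca}, and (4) answers the question of \cite{CCT} in its unfiltered form. The bijectivity of the canonical map is a real conclusion: without (1) it can fail even for free $A$ and $L$ (Example \ref{ex-heis}). For general $E$ the theorem also amends \cite[Theorems 1.2 and 6.2]{Ca}, which do not hold for modules of infinite rank (Example \ref{ex-infinite}).

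The assumption on ${\bf k}$ is optimal. Over every field of positive characteristic, (3) does not imply (4), and (4) does not imply (5) (Proposition \ref{prop-charp}).

In finite rank, much less than (4) is needed:

\begin{thm}\label{thm-one}
Assume that $i$ is injective, that $N$ is locally free of finite rank $d\geq2$, and that $E$ is locally free of finite positive rank. Then the conditions of Theorem \ref{thm-main} hold if and only if $S^n_R(N)\otimes_RE$ lifts to an $A^{(1)}$-module for one $n\geq1$. In particular they hold as soon as one such module is isomorphic to a direct summand of $U(L)\otimes_{U(A)}E$.
\end{thm}

One would like to go further and not prescribe the summands at all. Does $\alpha_N$ vanish as soon as $U(L)/U(L)A$ is a direct sum of $A$-modules of finite rank? We do not settle this in general, but we do for the pair $0\subset T_X$ on a projective manifold:

\begin{thm}\label{thm-D}
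Let $X$ be a connected smooth complex projective variety, and view its sheaf of differential operators $D_X$ as a left $\mathcal O_X$-module. The following are equivalent:

(1) $T_X$ has a connection.

(2) $D_X$ is isomorphic to $S(T_X)$.

(3) $D_X$ is a direct sum of coherent sheaves.

(4) $T_X\subset D_X$ is contained in a coherent direct summand.

(5) $X$ has a finite \'etale cover by an abelian variety.
\end{thm}

Here the equivalence of (1) and (5) is classical. The point is that (3) and (4) imply them.

\subsection{Plan of the paper}

Section \ref{sec-2} recalls induced modules. Section \ref{sec-3} describes $A^{(1)}$-modules as connections and shows that they are stable under direct summands, which is what allows us to forget the filtration. In Section \ref{sec-4} we build an $L$-action on $S_R(N)\otimes_RE$ and deduce the PBW isomorphism. Section \ref{sec-5} contains the two stronger converses and Section \ref{sec-6} the counterexamples. We assemble the proofs in Section \ref{sec-7}.

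\subsection{Notation and conventions}

We have $\Q\subset{\bf k}$ everywhere except in \S~\ref{sec-charp}. Unadorned $\otimes$, $S$, $\wedge$, $\Hom$ and $\End$ are taken over $R$, using left module structures. All objects are sheaves and all formulas are written for local sections. We write $a$ for $i(a)$ when $a\in A$, and $\bar l$ for the class in $N$ of $l\in L$. References to \cite{Ca} follow the numbering of its arXiv version.

\section{Lie algebroids and induced modules}\label{sec-2}

\subsection{Connections and modules}

A Lie algebroid $L$ over $R$ is a sheaf of Lie--Rinehart algebras \cite{R}. Its anchor is written $r\mapsto l(r)$, so that $[l,rl']=r[l,l']+l(r)l'$. An \emph{$L$-connection} on an $R$-module $F$ is a ${\bf k}$-bilinear map $(l,f)\mapsto\nabla_lf\in F$ such that
\begin{equation}\tag{C1}
\nabla_{rl}f=r\nabla_lf,\qquad \nabla_l(rf)=r\nabla_lf+l(r)f\,.
\end{equation}
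It follows from (C1) that the curvature $\Omega(l,l')f=\nabla_l\nabla_{l'}f-\nabla_{l'}\nabla_lf-\nabla_{[l,l']}f$ is $R$-linear in each of its three arguments.

An \emph{$L$-module} is a module with a connection of zero curvature, or equivalently a left module over the enveloping algebra $U(L)$. The anchor makes $R$ an $L$-module. Connections pass to tensor, symmetric and exterior products by the Leibniz rule. The cokernel $N$ is an $A$-module, with $a\bar l=\overline{[a,l]}$.

\subsection{The induced module and its symbol map}

For an $A$-module $E$ we set
\[
I=U(L)\otimes_{U(A)}E,\qquad M^n=S^n(N)\otimes E,\qquad M=\bigoplus_{n\geq0}M^n,\qquad M_{\leq n}=\bigoplus_{j\leq n}M^j\,.
\]
Every $A$-linear map from $E$ to an $L$-module extends uniquely to an $L$-linear map on $I$. The $R$-submodules $I_{\leq n}$ spanned by the $l_1\cdots l_j\otimes e$ with $j\leq n$ exhaust $I$. They are $A$-submodules, because
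\begin{equation}\label{eq-action}
a\,l_1\cdots l_j\otimes e=\sum_{s=1}^j l_1\cdots[a,l_s]\cdots l_j\otimes e+l_1\cdots l_j\otimes ae\,.
\end{equation}
Modulo $I_{\leq n-1}$, the element $l_1\cdots l_n\otimes e$ is $R$-multilinear and symmetric in the $l_s$. By \eqref{eq-action} it vanishes when some $l_s$ comes from $A$. Hence there is a surjective $A$-linear map
\[
\sigma:M\longrightarrow\gr(I),\qquad \bar l_1\cdots\bar l_n\otimes e\longmapsto l_1\cdots l_n\otimes e\,.
\]
This is the canonical map of Theorem \ref{thm-main}.

\section{Structures associated to morphisms of Lie algebroids}\label{sec-3}

\subsection{Compatible connections and $A^{(1)}$-modules}

\begin{defn}
An $L$-connection $\nabla$ on an $A$-module $F$ is \emph{compatible} if, for all $a\in A$, $l\in L$ and $f\in F$,
\begin{gather}
\nabla_af=af\,,\tag{C2}\\
a\nabla_lf-\nabla_l(af)=\nabla_{[a,l]}f\,.\tag{C3}
\end{gather}
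If $F'\subset F$ is an $A$-submodule, a compatible connection \emph{from $F'$ to $F$} is a ${\bf k}$-bilinear map $L\times F'\to F$ satisfying (C1)--(C3).
\end{defn}

If $\nabla$ is such a map and $B:N\otimes F'\to F$ is $A$-linear, then $(l,f)\mapsto\nabla_lf+B(\bar l\otimes f)$ is again one.

Following \cite[\S~3.3]{Ca}, let $FR(L)$ be the free Lie algebroid on the anchored module $L$. Then $A^{(1)}$ is its quotient by the relations $[a,l]_{FR(L)}=[a,l]_L$. By the universal property, $FR(L)$-module structures on $F$ are the same as $L$-connections. Given (C2), condition (C3) says that the action factors through $A^{(1)}$. Thus \emph{a lift of $F$ to an $A^{(1)}$-module is the same thing as a compatible connection on $F$.} In the locally free case, such a lift exists if and only if $\alpha_F=0$ \cite[\S~3.3]{Ca}.

\subsection{Direct summands and symmetric powers}

\begin{lem}\label{lem-summand}
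If an $A$-module $G$ has a compatible connection, so does every direct summand $F$ of $G$. This applies in particular when $G$ is an $L$-module.
\end{lem}
\begin{proof}
Let $u:F\to G$ and $v:G\to F$ be $A$-linear with $vu=\id$. Then $v\nabla_lu$ satisfies (C1)--(C3). The action of $L$ on an $L$-module is a compatible connection.
\end{proof}

\begin{lem}\label{lem-powers}
If $E$ and $N\otimes E$ have compatible connections, so does every $M^n$.
\end{lem}
\begin{proof}
Call the given connections $\nabla^0$ and $\nabla^1$. Using the $S(N)$-module structure of $M$, put
\[
\nabla_l(x_1\cdots x_n\otimes e)=\sum_{j=1}^n x_1\cdots\widehat{x_j}\cdots x_n\cdot\nabla^1_l(x_j\otimes e)-(n-1)\,x_1\cdots x_n\otimes\nabla^0_le\,.
\]
The right-hand side is ${\bf k}$-multilinear, symmetric in the $x_j$, and $R$-linear in $l$. Multiplying any one of $x_1,\dots,x_n,e$ by $r$ multiplies it by $r$ and adds $l(r)\,x_1\cdots x_n\otimes e$. For $e$ this is because $n-(n-1)=1$. So $\nabla_l$ is well defined on $M^n$ and satisfies (C1).

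For $l=a$ the formula reduces to the Leibniz rule, which gives (C2). Finally, (C3) says that the formula is equivariant for the Lie ${\bf k}$-algebra $A$ acting on all the arguments, and this is true of each term.
\end{proof}

\begin{lem}\label{lem-rank}
Assume that $E$ is locally free of finite positive rank and has a compatible connection. Then $N$ has one if and only if $N\otimes E$ has one.
\end{lem}
\begin{proof}
Tensor products of compatible connections are compatible, and so is the dual connection on $E^\vee$. Since the rank of $E$ is invertible, the trace makes $N$ a direct summand of $(N\otimes E)\otimes E^\vee$. We conclude by Lemma \ref{lem-summand}.
\end{proof}

\section{PBW for a morphism of Lie algebroids}\label{sec-4}

Throughout this Section we assume that $E$ and $N\otimes E$ have compatible connections, and $\nabla$ denotes the connections of Lemma \ref{lem-powers}. We shall construct an $L$-action on $M$ degree by degree, as in the classical proofs of the PBW theorem \cite{Bou,R}. Those proofs use an ordered basis. We use instead the Koszul homotopy, as in Fedosov's iteration \cite{F} (see \cite{SX} for smooth Lie pairs).

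\subsection{The Koszul complex}

Define $A$-linear maps $\partial:\wedge^pN\otimes M^q\to\wedge^{p-1}N\otimes M^{q+1}$ and $h:\wedge^pN\otimes M^q\to\wedge^{p+1}N\otimes M^{q-1}$ by
\begin{align*}
\partial(x_1\wedge\dots\wedge x_p\otimes m)&=\sum_j(-1)^{j-1}x_1\wedge\dots\widehat{x_j}\dots\wedge x_p\otimes x_jm\,,\\
h(\xi\otimes y_1\cdots y_q\otimes e)&=\sum_j y_j\wedge\xi\otimes y_1\cdots\widehat{y_j}\cdots y_q\otimes e\,.
\end{align*}
They come from two odd derivations of $\wedge N\otimes S(N)$, whose anticommutator is an even derivation equal to the identity on generators. Hence, for any $N$ and $E$,
\begin{equation}\label{eq-homotopy}
\partial h+h\partial=(p+q)\,\id\quad\textrm{on }\wedge^pN\otimes M^q\,.
\end{equation}

\subsection{An $L$-module structure on $S(N)\otimes E$}

\begin{thm}\label{thm-action}
The $A$-module structure of $M$ lifts to an $L$-module structure $\theta$ such that
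\begin{equation}\label{eq-leading}
\theta_lm-\bar l\,m\in M_{\leq j}\qquad\textrm{for all }j\textrm{ and all }m\in M_{\leq j}\,.
\end{equation}
\end{thm}
\begin{proof}
We construct by induction on $n$ a compatible connection $\theta$ from $M_{\leq n}$ to $M_{\leq n+1}$, extending the previous one. It will satisfy \eqref{eq-leading} for $j\leq n$, and its curvature will vanish on $M_{\leq n-1}$. For $n=0$ we take $\theta_le=\bar l\otimes e+\nabla_le$.

Let $n\geq1$, and suppose $\theta$ is defined on $M_{\leq n-1}$. Extend it provisionally by setting $\theta_lm=\bar lm+\nabla_lm$ for $m\in M^n$. This is a compatible connection satisfying \eqref{eq-leading}. Its curvature $\Omega$ is defined on $M_{\leq n-1}$, and vanishes on $M_{\leq n-2}$ by induction.

\medskip\noindent\emph{Step 1: $\Omega$ is an $A$-linear tensor.} By (C1), $\Omega(l,l')m$ is $R$-trilinear, and it is alternating in $l,l'$. By (C2) and (C3) it vanishes when $l$ comes from $A$. Moreover, (C3) and the Jacobi identity of $L$ give
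\[
[a,\Omega(l,l')]=\Omega([a,l],l')+\Omega(l,[a,l'])\,.
\]
For $m\in M^{n-1}$, the components of degree $n+1$ of $\theta_l\theta_{l'}m$ and $\theta_{l'}\theta_lm$ are both $\bar l\,\bar l'm$, by \eqref{eq-leading}. So $\Omega$ induces an $A$-linear map
\[
\omega:\wedge^2N\otimes M^{n-1}\longrightarrow M_{\leq n}\,.
\]

\noindent\emph{Step 2: $\omega\partial=0$ on $\wedge^3N\otimes M^{n-2}$.} There is nothing to prove if $n=1$. Otherwise let $m\in M^{n-2}$, so that any product of three operators $\theta_l$ can be applied to $m$. The Jacobi identities for commutators and for $L$ give the Bianchi identity
\[
\sum_{\rm cyclic}\Big(\Omega(l_1,l_2)\theta_{l_3}m-\theta_{l_3}\Omega(l_1,l_2)m+\Omega([l_1,l_2],l_3)m\Big)=0\,.
\]
The last two terms vanish, since $\Omega$ is zero on $M_{\leq n-2}$. For the same reason we may replace $\theta_{l_3}m$ by $\bar l_3m$ in the first term. What remains is $\omega\partial(\bar l_1\wedge\bar l_2\wedge\bar l_3\otimes m)=0$.

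\medskip\noindent\emph{Step 3: the correction.} Put $B=\frac1{n+1}\,\omega h:N\otimes M^n\to M_{\leq n}$, which is $A$-linear. By \eqref{eq-homotopy} and Step 2, on $\wedge^2N\otimes M^{n-1}$ we have
\[
B\partial=\omega-\tfrac1{n+1}\,\omega\partial h=\omega\,.
\]
For $m\in M^n$, replace $\theta_lm$ by $\theta_lm+B(\bar l\otimes m)$. The result is still a compatible connection satisfying \eqref{eq-leading}, and its curvature on $M_{\leq n-2}$ has not changed. On $m\in M^{n-1}$ the new curvature is
\[
\omega(\bar l\wedge\bar l'\otimes m)+B(\bar l\otimes\bar l'm)-B(\bar l'\otimes\bar lm)=(\omega-B\partial)(\bar l\wedge\bar l'\otimes m)=0\,.
\]
This completes the induction. We obtain a connection on $M$ with zero curvature, and it extends the $A$-action by (C2).
\end{proof}

\subsection{The PBW isomorphism}

\begin{thm}\label{thm-pbw}
The map $\sigma$ is bijective, and there is an isomorphism of filtered $A$-modules $\Psi:I\to M$ with $\gr(\Psi)=\sigma^{-1}$.
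\end{thm}
\begin{proof}
The inclusion $E=M^0\subset M$ extends to an $L$-linear map $\Psi:I\to M$. By \eqref{eq-leading},
\[
\Psi(l_1\cdots l_n\otimes e)=\theta_{l_1}\cdots\theta_{l_n}e\equiv\bar l_1\cdots\bar l_n\otimes e\pmod{M_{\leq n-1}}\,.
\]
So $\Psi$ is filtered and $\gr(\Psi)\sigma=\id$. As $\sigma$ is surjective, $\sigma$ and $\gr(\Psi)$ are inverse bijections. Both filtrations start in degree $0$ and are exhaustive, hence $\Psi$ is a filtered isomorphism.
\end{proof}

For $E=R$, the coproduct of $I$ is the $L$-linear map $\Delta:I\to I\otimes I$ sending $1$ to $1\otimes1$. The coproduct of $S(N)$ is the one for which $N$ is primitive. The next proof adapts Mil'ner's map, as presented in \cite{FP}.

\begin{prop}\label{prop-coalg}
If $E=R$, there is an isomorphism of filtered $A$-modules $\Phi:I\to S(N)$ which respects coproducts and satisfies $\gr(\Phi)=\sigma^{-1}$.
\end{prop}
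\begin{proof}
Let $\varphi:I\to N$ be the degree one component of $\Psi$. It is $A$-linear, with $\varphi(1)=0$ and $\varphi(l\cdot1)=\bar l$. Set
\[
\Phi=\sum_{j\geq0}\frac1{j!}\,\mu_j\circ\varphi^{\otimes j}\circ\Delta^{(j)}\,,
\]
where $\Delta^{(j)}:I\to I^{\otimes j}$ is the iterated coproduct and $\mu_j:N^{\otimes j}\to S^j(N)$ is the product. Every term is $A$-linear.

Given $l_1,\dots,l_n$ and $J\subset\{1,\dots,n\}$, let $l_J\in I$ be the ordered product of the $l_s$, $s\in J$, applied to $1$. By the Leibniz rule, $\Delta^{(j)}(l_1\cdots l_n\cdot1)$ is the sum of the $l_{J_1}\otimes\dots\otimes l_{J_j}$ over all ordered decompositions of $\{1,\dots,n\}$ into disjoint subsets. Since $\varphi(1)=0$, the sum defining $\Phi$ is finite on each $I_{\leq n}$, and
\[
\Phi(l_1\cdots l_n\cdot1)=\sum_P\ \prod_{J\in P}\varphi(l_J)\,,
\]
where $P$ runs over the partitions of $\{1,\dots,n\}$ into nonempty blocks.

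The term of degree $n$ is $\bar l_1\cdots\bar l_n$, so $\Phi$ is filtered and $\gr(\Phi)=\sigma^{-1}$. Applying the coproduct of $S(N)$ distributes the blocks of $P$ between two factors. This amounts to choosing a subset of $\{1,\dots,n\}$, a partition of it and a partition of its complement. Thus $\Delta\Phi=(\Phi\otimes\Phi)\Delta$.
\end{proof}

\section{Two stronger converses}\label{sec-5}

\subsection{What if one symmetric power lifts?}

The next argument is close to the comparison of Atiyah classes used by Jahnke and Radloff \cite{JR} for jet sequences on complex manifolds.

\begin{prop}\label{prop-one}
Under the assumptions of Theorem \ref{thm-one}, suppose that $F=S^n(N)\otimes E$ has a compatible connection $\nabla'$ for some $n\geq1$. Then $N$ and $E$ have compatible connections.
\end{prop}
\begin{proof}
Call a connection \emph{adapted} if it satisfies (C2). Adapted connections exist locally on $N$ and on $E$: choose a complement of $A$ in $L$, and let it act on the coordinates in a frame through the anchor.

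For an adapted connection $\nabla$ on an $A$-module $G$, put $c_\nabla(a)=\Omega(a,-)$, a section of $\Hom(N,\End\,G)$. The connection is compatible if and only if $c_\nabla=0$. For every section $b$ of $\Hom(N,\End\,G)$ we have
\begin{equation}\label{eq-cocycle}
c_{\nabla+b}(a)=c_\nabla(a)+a\cdot b\,.
\end{equation}

An adapted connection on $N$ has a torsion $T(l,l')=\nabla_l\bar l'-\nabla_{l'}\bar l-\overline{[l,l']}$, which factors through $\wedge^2N$. The connection $\nabla-\frac12T$ is torsion-free. For a torsion-free $\nabla$, the tensor $c_\nabla(a)$ is symmetric, because
\[
\Omega(a,l)\bar l'-\Omega(a,l')\bar l=\overline{[a,[l,l']]}-\overline{[[a,l],l']}-\overline{[l,[a,l']]}=0\,.
\]

Now consider local pairs $\nabla=(\nabla^N,\nabla^E)$ of adapted connections with $\nabla^N$ torsion-free. They form a torsor under
\[
V=\Hom(S^2N,N)\oplus\Hom(N,\End\,E)\,,
\]
and $c_\nabla(a)$ is a section of $V$. Such a pair induces an adapted connection $\nabla^F$ on $F$. We have $(\nabla+v)^F=\nabla^F+\Lambda(v)$ and $c_{\nabla^F}(a)=\Lambda(c_\nabla(a))$, where $\Lambda:V\to\Hom(N,\End\,F)$ is given by
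\[
\Lambda(u,b)(y)(x^n\otimes e)=n\,x^{n-1}u(y,x)\otimes e+x^n\otimes b(y)e\,.
\]

We claim that $\Lambda$ has an $A$-linear retraction $\rho$. Consider first the same formula for the vector spaces $\Q^d$ and $\Q^r$, where $r$ is the rank of $E$. If $\Lambda(u,b)=0$, then $n\,u(y,x)\otimes e+x\otimes b(y)e=0$ for all $x\neq0$. Hence $u(y,x)\in\Q x$, and by symmetry $u(y,x)=0$ whenever $x$ and $y$ are independent. Since $d\geq2$ this forces $u=0$, and then $b=0$.

So $\Lambda$ is an injective map of rational representations of $GL_d\times GL_r$, and therefore has an equivariant retraction over $\Q$. Written in local frames, this retraction does not depend on the frames. It commutes with $A$, which acts by the anchor plus matrices in $\mathfrak{gl}_d(R)\oplus\mathfrak{gl}_r(R)$. This proves the claim.

The pair $\widetilde\nabla=\nabla+\rho(\nabla'-\nabla^F)$ is unchanged when $\nabla$ is replaced by $\nabla+v$, so it is globally defined. By \eqref{eq-cocycle},
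\[
c_{\widetilde\nabla}(a)=c_\nabla(a)+\rho\big(c_{\nabla'}(a)-c_{\nabla^F}(a)\big)=c_\nabla(a)-\rho\Lambda\big(c_\nabla(a)\big)=0\,.\qedhere
\]
\end{proof}

\subsection{What if $D_X$ has a large coherent summand?}

We now take $R=\mathcal O_X$, $A=0$ and $L=T_X$, for a connected smooth complex projective variety $X$ of dimension $d\geq1$. Then $U(L)=D_X$, and compatible connections are ordinary algebraic connections. Degrees and semistability refer to a fixed ample class $H$, and Chern classes are taken in real cohomology. We use the following facts.

\begin{itemize}
\item[(a)] A vector bundle with a connection has vanishing Chern classes, and on $\mathbb P^1$ it is trivial \cite{At}.
\item[(b)] If $X$ is not uniruled, every coherent subsheaf of $T_X$ has degree $\leq0$ \cite{Mi}. The same then holds for every $S^n(T_X)$, since tensor products of semistable sheaves are semistable modulo torsion \cite[Theorem 3.1.4]{HL}.
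\item[(c)] If $d\geq2$ and $G$ is a semistable bundle of degree $0$ and rank $r>0$, then
\[
2r\,\ch_2(G)H^{d-2}\leq c_1(G)^2H^{d-2}\leq0\,,
\]
and the second inequality is strict unless $c_1(G)=0$. These are Bogomolov's inequality \cite[Theorem 7.3.1]{HL} and the Hodge index theorem.
\item[(d)] If $d\geq 2$, $c_1(T_X)=0$ and $c_2(T_X)H^{d-2}=0$, then $X$ has a finite \'etale cover by an abelian variety. This is a consequence of Yau's theorem \cite[Chapter IV, \S~4]{Ko}.
\end{itemize}

Positivity arguments were applied to $D$-modules by Langer \cite{La}. In positive characteristic, Sannai and Tanaka \cite{ST} characterized ordinary abelian varieties by a decomposition of Frobenius direct images, in a spirit similar to the following.

\begin{prop}\label{prop-D}
If $D_X=W\oplus W'$ with $W$ coherent and $T_X\subset W$, then $X$ has a finite \'etale cover by an abelian variety.
\end{prop}
\begin{proof}
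The sheaves $D_X$ and $D_X/T_X$ are locally free. So their coherent summands $W$ and $Q=W/T_X$ are vector bundles. By Lemma \ref{lem-summand}, $W$ has a connection.

Suppose $f:\mathbb P^1\to X$ is nonconstant. Then $f^*T_X$ is a subbundle of $f^*W$, which is trivial by (a). The differential of $f$ gives a nonzero map from $\mathcal O(2)$ to a trivial bundle, which is absurd. Thus $X$ is not uniruled.

The order filtration of $D_X/T_X$ has graded pieces $S^n(T_X)$, $n\neq1$. By (b), all coherent subsheaves of $T_X$ and of $Q$ have degree $\leq0$. But $\deg T_X+\deg Q=\deg W=0$ by (a). So $T_X$ and $Q$ (if nonzero) are semistable of degree $0$.

If $d=1$, then $X$ is an elliptic curve. If $d\geq2$, then $\ch_2(T_X)+\ch_2(Q)=\ch_2(W)=0$ by (a), while both terms have nonpositive product with $H^{d-2}$ by (c). Hence the inequalities in (c) are equalities for $T_X$. This gives $c_1(T_X)=0$ and $c_2(T_X)H^{d-2}=0$, and (d) applies.
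\end{proof}

\section{Sharpness of the statements}\label{sec-6}

In this Section the base space is a point and the anchors are zero. Conditions (1)--(5) are those of Theorem \ref{thm-main}.

\subsection{Characteristic zero}

\begin{ex}\label{ex-heis}
Let $R=\Q[t]$, and let $L$ be the Heisenberg Lie algebra with basis $x,y,z=[x,y]$. Let $A$ be the subalgebra with basis $tx,ty,t^2z$, and take $E=R$.

The left ideal $U(L)A$ contains $tz=x(ty)-y(tx)$. So it equals $tU^+$, where $U^+$ is the augmentation ideal. Thus $I=R\oplus U^+/tU^+$, with $A$ acting by zero. Since $t\bar z\neq0$ in $N$, the map $\sigma$ is not injective, and by Theorem \ref{thm-pbw} the module $N$ does not lift to $A^{(1)}$. Notice that $I$ is nevertheless a direct sum of finitely generated $A$-modules.
\end{ex}

\begin{ex}\label{ex-infinite}
Let $L=\mathfrak{sl}_2(\Q)$ with its usual basis $e,h,f$, and let $A$ be spanned by $e$ and $h$. The module $N$ has dimension one and has no compatible connection: (C2) and (C3) would give $0=[\nabla_e,\nabla_f]=\nabla_h=-2$.

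Take $E=U(A)$. Both $E$ and $N\otimes E$ are free $U(A)$-modules of rank one, hence direct summands of $U(L)$. So (2), and therefore (5), holds although $\alpha_N\neq0$. Thus in \cite[Theorem 1.2]{Ca} the rank of $E$ has to be finite, and in \cite[Theorem 6.2]{Ca} faithfulness of $E$ is not enough.

Taking instead $E=(N^\vee)^{\otimes n}$, the module $S^n(N)\otimes E$ is trivial, while (1) fails by Lemma \ref{lem-rank}. So $d\geq2$ is needed in Theorem \ref{thm-one}.
\end{ex}

\subsection{Positive characteristic}\label{sec-charp}

\begin{prop}\label{prop-charp}
Let $R=K$ be a field of characteristic $p>0$, and let $E=K$. There is an inclusion of Lie algebras which satisfies (3) but not (4). There is an inclusion of finite-dimensional Lie algebras which satisfies (4) but not (5).
\end{prop}
\begin{proof}
Given a Lie algebra $\mathfrak n$ with a derivation $\delta$, we take $A=K\delta$ and $L=A\ltimes\mathfrak n$. Then $N=\mathfrak n$ and $I=U(\mathfrak n)$, with $\delta$ acting as a derivation. Condition (3) always holds, thanks to the adjoint action of $L$ on $\mathfrak n$.

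We shall have $\delta^p=0$ on $\mathfrak n$. Since $\delta^p$ is a derivation, it then vanishes on $U(\mathfrak n)$ and $S(\mathfrak n)$ as well. Every module over $K[\delta]/(\delta^p)$ is a direct sum of Jordan blocks $J_1,\dots,J_p$. Projective modules are free, and the tensor product of a free module with any module is free. Let $V=J_p$. The dimension of $S^pV$ is $\binom{2p-1}{p}\equiv1\pmod p$, so $S^pV$ is not free.

First let $\mathfrak n$ be the free Lie algebra on $V$. Then $I$ is the tensor algebra of $V$, which is the sum of $J_1$ and a free module. On the other hand, $S(\mathfrak n)$ has $J_1\oplus S^pV$ as a direct summand. The number of non-free blocks is the dimension of $\ker\delta/\mathrm{im}\,\delta^{p-1}$. It is $1$ for $I$ and at least $2$ for $S(\mathfrak n)$, so (4) fails.

Next let $\mathfrak n=\mathfrak n_0\times(Kz\oplus C)$. Here $\mathfrak n_0$ is the free nilpotent Lie algebra of class $p$ on $V$, the second factor is abelian, $\delta z=0$, and $C=J_1\oplus\dots\oplus J_p$. Both $I$ and $S(\mathfrak n)$ have countable dimension and admit $\bigoplus_{m\geq0}z^mC$ as a direct summand. So each is the sum of countably infinitely many copies of every $J_j$, and (4) holds.

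Suppose that (5) holds too. Then the symbol map $I_{\leq p}\to S^p(\mathfrak n)$ has a $\delta$-linear section. Grade $\mathfrak n$ by giving weight $1$ to $V$ and weight $p+1$ to $Kz\oplus C$. The symbol map and $\delta$ preserve weights, and in weight $p$ the symbol map is the projection $V^{\otimes p}\to S^pV$. So $S^pV$ is a direct summand of the free module $V^{\otimes p}$, a contradiction.
\end{proof}

Any commutative ring in which some prime is not invertible maps to such a field $K$. Hence Theorem \ref{thm-main} is valid over ${\bf k}$ exactly when ${\bf k}$ is a $\Q$-algebra.

\section{Proof of the main Theorems and perspectives}\label{sec-7}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-pbw} gives (1)$\Rightarrow$(5), and (5)$\Rightarrow$(4) is clear. For (4)$\Rightarrow$(3), transport the $L$-action of $I$ along the isomorphism. We have (3)$\Rightarrow$(2) because $E$ and $N\otimes E$ are direct summands of $M$. Finally, (2)$\Rightarrow$(1) is Lemma \ref{lem-summand}. The remaining assertions are Theorem \ref{thm-pbw}, Proposition \ref{prop-coalg} and Lemma \ref{lem-rank}.
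\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Condition (1) of Theorem \ref{thm-main} provides a lift for $n=1$. Conversely, a lift for one $n\geq1$ implies (1), by Proposition \ref{prop-one} and Lemma \ref{lem-rank}. The last sentence follows from Lemma \ref{lem-summand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
We may assume $\dim X\geq1$. Theorem \ref{thm-main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If (3) holds, the coherent sheaf $T_X$ lies in finitely many of the summands, whence (4). Proposition \ref{prop-D} is (4)$\Rightarrow$(5).

If $g:Y\to X$ is a cover as in (5), then $g^*T_X=T_Y$ is trivial. As $g$ is finite \'etale, $g_*g^*T_X$ inherits a connection. The trace makes $T_X$ a direct summand of it, and Lemma \ref{lem-summand} gives (1).
\end{proof}

\subsection*{Perspectives}

We leave the following question open. Let $A\subset L$ be an inclusion in characteristic zero, with $N$ locally free of finite rank. Suppose that $U(L)/U(L)A$ is a direct sum of $A$-modules that are locally free of finite rank. Must $\alpha_N$ vanish?

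Theorem \ref{thm-one} gives a positive answer when the rank of $N$ is at least $2$ and some $S^n(N)$, $n\geq1$, occurs as a summand. Theorem \ref{thm-D} gives one for the tangent algebroid of a projective manifold. Example \ref{ex-heis} shows that the analogous statement for finitely generated modules is false. We do not know the answer for finite-dimensional Lie algebras.

\end{document}
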